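# The coverage error of the bootstrap for regression quantiles, and a nearly optimal correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coverage error of percentile bootstrap intervals for a regression quantile slope, conditional on the design. Two-sided intervals overcover by an explicit amount of exact order $n^{-1/2}$. This amount is the same for the weighted bootstrap, the $(x,Y)$ bootstrap and the method of Parzen, Wei and Ying. A change of the nominal level removes it and leaves an error $O(n^{-1+\varepsilon})$ for every $\varepsilon>0$. The conditional densities need only be Lipschitz near the quantile, and may differ arbitrarily between observations. For the weighted bootstrap the design may be discrete. We also show that, under the same conditions, no interval first-order equivalent to the usual one has worst-case error of smaller order than $n^{-1}(\log n)^{-2}$.

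*AMS subject classifications.* Primary 62E20, 62G09; secondary 62J99.

*Key words.* Regression quantiles, bootstrap, coverage error, conditional inference.

## 1. Introduction

Let $Y_1,\dots,Y_n$ be independent, and let the $\tau$-quantile of $Y_i$ be $x_i'\beta$. The vectors $x_i\in\mathbb R^p$ are fixed and include an intercept, and $p\ge2$ is fixed. The regression quantile $\hat\beta$ of Koenker and Bassett (1978) minimizes $\sum\rho_\tau(Y_i-x_i'b)$, where $\rho_\tau(u)=u(\tau-I(u<0))$. We consider intervals for a linear combination $\theta=a'\beta$ of the slopes.

Write $f_i$ for the density of $Y_i$ at $x_i'\beta$, and put
$$H=\frac1n\sum x_ix_i',\qquad G=\frac1n\sum f_ix_ix_i',\qquad \Sigma=\tau(1-\tau)G^{-1}HG^{-1},\qquad \sigma^2=a'\Sigma a .$$
Because the variance $\sigma^2/n$ involves the densities, inference is often based on resampling. In three standard schemes the resampled estimator $\beta^*$ is defined as follows.

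- **(W)** The weighted bootstrap [Jin, Ying and Wei (2001)] minimizes $\sum\xi_i\rho_\tau(Y_i-x_i'b)$. Here the $\xi_i\ge0$ are i.i.d. with a density, mean one, variance one and a finite exponential moment. Exponential weights are the usual choice.
- **(P)** The pairs, or $(x,Y)$, bootstrap does the same with multinomial counts $\xi_i$.
- **(G)** The gradient method of Parzen, Wei and Ying (1994) minimizes $\sum\rho_\tau(Y_i-x_i'b)-b'\sum x_i\chi_i^*$, where the $\chi_i^*+\tau$ are i.i.d. Bernoulli$(\tau)$.

Any minimizer may be used. Let $P^*$ be the resampling distribution, and let $I_n(x)$ be the interval between the $\Phi(-x)$ and $\Phi(x)$ quantiles of $a'\beta^*$ under $P^*$. The usual percentile interval is $I_n(q)$, with $q=\Phi^{-1}(1-\alpha/2)$.

Such intervals are known to be valid to first order [Hahn (1995), Belloni et al. (2019)]. However, unsmoothed resampling estimates the distribution of $\hat\beta$ only to order $n^{-1/4}$ [see De Angelis, Hall and Young (1993)]. For one sample, Falk and Kaufmann (1991) found coverage errors of order $n^{-1/2}$. For regression, Portnoy (2012, Remark 3) suggested that resampling from the gradient condition can do no better than $n^{-1/2}$, and asked for a fuller analysis. For studentized intervals he obtained conditional coverage error $O(n^{-2/3}\log n)$, close to the one-sample rate of Hall and Sheather (1988).

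We give an analysis of the three schemes. Define
$$w_i=a'G^{-1}x_i,\qquad s_i^2=\frac1n\,x_i'\Big(\Sigma-\frac{\Sigma aa'\Sigma}{\sigma^2}\Big)x_i,\qquad m_n=\frac{2}{\sqrt\pi\,\tau(1-\tau)}\,\frac{\sum w_i^2f_is_i}{\sum w_i^2}.\tag{1.1}$$
Thus $s_i$ is the asymptotic standard error of the $i$th fitted value, given $a'\hat\beta$. For each scheme we prove that
$$P\{\theta\in I_n(q)\}=1-\alpha+q\phi(q)\,m_n+O(n^{-1+\varepsilon}).$$
We then show that $I_n(q/\sqrt{1+\hat m_n})$, with a plug-in estimate $\hat m_n$, has error $O(n^{-1+\varepsilon})$, and that the exponent $1$ cannot be improved.

Section 2 discusses consequences, Section 3 states the results and Section 4 outlines the proof. Sections 5–8 prove the expansion and the correction. The Appendix proves the lower bound.

## 2. Implications for applications

**Remark 1.** Suppose the $f_i$ are equal, as they are for i.i.d. errors. Let $h_{ii}$ be the leverages in the model constrained by $a'b=0$. Then
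$$m_n=\frac2{\sqrt{\pi\tau(1-\tau)}}\;\frac{\sum w_i^2\sqrt{h_{ii}}}{\sum w_i^2},$$
which does not depend on the error distribution. If the leverages are equal, then $m_n=2\{(p-1)/(\pi n\tau(1-\tau))\}^{1/2}$. The overcoverage therefore increases with the number of covariates and toward the tails. For $n=400$, $p=5$ and $\tau=1/2$, the first two terms of the expansion give 97.6% for a nominal 95% interval.

**Remark 2.** The correction uses the resamples already drawn and changes only the two quantile levels. Its rate improves on the conditional rates $n^{-2/3}$ and $n^{-4/5}$ of Portnoy (2012), which hold up to logarithms and whose bias calculations use further derivatives of the density.

Rates near or beyond $n^{-1}$ were known in other settings. Horowitz (1998) approaches $n^{-1}$ by smoothing the objective function, for random designs and densities with many derivatives. Whang (2006) treats regions for the full coefficient vector by smoothed empirical likelihood. Goldman and Kaplan (2017) treat a single quantile by fractional order statistics. The present result is conditional on the design, allows nuisance coefficients and uses one derivative.

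**Remark 3.** The sign of the error has a simple explanation. The probability $P^*\{a'\beta^*\le\theta\}$ is close to an average of sign-test $p$-values over the nuisance coefficients. An average of uniform variables is less dispersed than a uniform variable, as Meng (1994) observed for posterior predictive $p$-values. Here the $p$-values differ by the order $n^{-1/4}$ of the Bahadur remainder [see Knight (2002)], so the loss of dispersion is of order $n^{-1/2}$. The effect needs a nuisance coefficient, and is distinct from the lattice effect in one sample.

## 3. Conditions, main theorems and remarks

Fix $\tau,\alpha\in(0,1)$ and $L\ge1$. The vector $a$ has unit length and first coordinate zero. Let $e_1$ be the first coordinate vector.

**Condition X1.** If $d(u)$ is the distance from $u$ to $2\pi\mathbb Ze_1$, then
$$\frac1n\sum\sin^2(x_i'u/2)\ge L^{-1}\min\{1,d(u)^2\}\qquad\text{for }\|u\|\le n^{p+2}.$$

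**Condition X2.** Each $x_i$ has first coordinate 1, $\|x_i\|\le L$, and the eigenvalues of $H$ are at least $1/L$.

**Condition F.** $P\{Y_i\le x_i'\beta\}=\tau$. On $[-1/L,1/L]$, the error $Y_i-x_i'\beta$ has a density with values in $[1/L,L]$ and Lipschitz constant at most $L$.

**Theorem 1.** *Assume Conditions X2 and F. For schemes (P) and (G), assume also Condition X1. Then $m_n$ is positive and of exact order $n^{-1/2}$, and for every $\varepsilon>0$,*
$$P\{\theta\in I_n(q)\}=1-\alpha+q\phi(q)\,m_n+O(n^{-1+\varepsilon}).$$
*The error is uniform over the designs and distributions satisfying the conditions.*

To estimate $m_n$, let $k_0$ be an infinitely differentiable probability density with compact support, and let $b_n=c\,n^{-1/2}$ for any fixed $c>0$. Following Powell (1991), put
$$\hat f_i=b_n^{-1}k_0\big((Y_i-x_i'\hat\beta)/b_n\big).$$
Define $\hat m_n$ by (1.1), with $\hat f_i$ in place of $f_i$ throughout. Put $\hat m_n=0$ if the estimate of $G$ is singular.

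**Theorem 2.** *Under the conditions of Theorem 1, and with the same uniformity,*
$$P\big\{\theta\in I_n\big(q/\sqrt{1+\hat m_n}\big)\big\}=1-\alpha+O(n^{-1+\varepsilon})\qquad\text{for every }\varepsilon>0.$$

For the lower bound, let $\mathcal F$ be the class of response distributions satisfying Condition F, and put
$$Z_n^\circ=(\sigma\sqrt n)^{-1}\sum w_i\{I(Y_i\le x_i'\beta)-\tau\}.$$
Call a sequence of possibly randomized intervals $J_n$ *regular* if the symmetric difference of $\{\theta\in J_n\}$ and $\{|Z_n^\circ|\le q\}$ has probability tending to zero, uniformly on $\mathcal F$. By the Bahadur representation, this holds whenever the endpoints are $a'\hat\beta\pm q\sigma/\sqrt n+o_p(n^{-1/2})$ uniformly. The intervals in Theorems 1 and 2 are regular, by Propositions 1 and 2 below.

**Theorem 3.** *There is $L_0=L_0(\tau)$ such that, for $L\ge L_0$, every sequence of designs satisfying Condition X2 and every regular $J_n$,*
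$$\liminf_{n\to\infty}\ n(\log n)^2\ \sup_{\mathcal F}\big|P\{\theta\in J_n\}-(1-\alpha)\big|>0 .$$

Some comments follow.

(1) Condition X1 is a version of the nonlattice condition of Portnoy (2012). It is used only because the resampling variables in (P) and (G) are discrete. If the non-intercept covariates are i.i.d. with a density and bounded support, then X1 and X2 hold, for large $L$, with probability tending to one. Scheme (W) allows dummy variables and the two-sample design.

(2) Only the $\tau$-quantile is assumed linear. Nothing is assumed about the response distributions away from it.

(3) Worst-case coverage error is the criterion of Hall and Jing (1995); see also Calonico, Cattaneo and Farrell (2022). Theorems 2 and 3 determine its optimal exponent, but leave a gap of a factor $n^\varepsilon$.

(4) The theorems concern two-sided percentile intervals computed from the exact resampling distribution. They do not cover bootstrap standard errors or the Markov chain marginal bootstrap.

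## 4. Ingredients and outline of proof

Put $\ell=\log n$, $R=\ell^2$, $\delta=\ell^3/\sqrt n$, $\Psi=2\Phi-1$ and $\iota=\sqrt{-1}$. We also write $\phi$ for the standard normal density on $\mathbb R^p$. Let $\zeta$ be a smooth radial function with values in $[0,1]$, equal to 1 on the unit ball and to 0 outside the ball of radius 2.

The symbol $O_*(r)$ denotes a quantity bounded by $Cr\ell^C$. A quantity is *negligible* if it is $O(n^{-K})$ for every $K$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. All bounds are uniform in the sense of Theorem 1, and $n$ is large.

**Ingredient 1: coordinates.** Choose $B$ with $\tau(1-\tau)BHB'=I$, and let $A=(BG)^{-1}$, so that $AA'=\Sigma$. Write vectors as $y=(y_0,\dot y)$ with $\dot y\in\mathbb R^{p-1}$, and rotate $B$ so that $a'Ay=\sigma y_0$. Define
$$b(y)=\beta+Ay/\sqrt n,\qquad \psi_i(y)=I(Y_i\le x_i'b(y))-\tau,\qquad \pi_i(y)=E\psi_i(y),\qquad v_i=Bx_i/\sqrt n .$$
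Then
$$\tau(1-\tau)\sum v_iv_i'=I,\qquad \sum v_i\nabla\pi_i(0)'=I,\qquad v_{i0}=\frac{w_i}{\sigma\sqrt n}.\tag{4.1}$$
For $\|y\|\le2R$, Condition F shows that $\nabla\pi_i(y)$ is $\nabla\pi_i(0)$ times a scalar $1+O_*(n^{-1/2})$. Also
$$\psi_i^2=\tau(1-\tau)+(1-2\tau)\psi_i .\tag{4.2}$$

To follow the bootstrap covariance matrix, extend $v_i$ to $\tilde v_i=(v_i,\sqrt n\operatorname{vec}(v_iv_i'))$, which has norm $O(n^{-1/2})$. Put $M=\sum\tilde v_i\nabla\pi_i(0)'$. For an extended vector $\tilde z$, the symbol $z$ denotes its first $p$ coordinates.

**Ingredient 2: near and far observations.** Call $i$ *near* if $Y_i$ lies between its quantiles of orders $\tau-\tau\delta$ and $\tau+(1-\tau)\delta$, and *far* otherwise. Let $\mathcal N$ be the set of near indices and $N$ its size. Each $i$ is near with probability $\delta$.

Put $\mathcal Y_i=Y_i$ for near $i$ and $\mathcal Y_i=*$ for far $i$. For far $i$, the function $\psi_i$ equals a constant $\chi_i$ on the ball $\|y\|\le2R$. The choice of window lets us take the $\chi_i+\tau$, $1\le i\le n$, to be i.i.d. Bernoulli$(\tau)$ and independent of $\mathcal Y$. Put
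$$\tilde Z=\sum_{i\notin\mathcal N}\tilde v_i\chi_i,\qquad \psi_i^N=I(i\in\mathcal N)\,\psi_i .$$
On the ball, $\psi_i^N$ is a function of $\mathcal Y_i$ with mean $\pi_i$.

**Ingredient 3: a sum over basic solutions.** Let $h\subset\mathcal N$ have $p$ elements, and suppose the matrix $v_h$ with columns $v_i$, $i\in h$, is nonsingular. The hyperplanes $x_i'b(y)=Y_i$, $i\in h$, meet in a *vertex* $y_h$. Almost surely, no other near hyperplane passes through $y_h$, and $y_{h,0}\neq0$. With $\omega(y)=-\operatorname{sgn}(y_0)\,\zeta(y/R)$, define
$$T(\tilde z,\mathcal Y)=\sum_h\omega(y_h)\,|\det v_h|\;\varphi_h\Big(\tilde z+\sum_{i\notin h}\tilde v_i\psi_i^N(y_h)\Big)+\eta(\tilde z,\mathcal Y).\tag{4.3}$$
Here $\varphi_h(\tilde s)=\phi(s)+n^{-1/2}r_h(\tilde s)$. The $r_h$ are nonrandom odd functions, and they and their derivatives of each fixed order are $O_*(1)$.

The last term is needed only for Theorem 2. It has the form
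$$\eta=\sum_i\{\eta_i(\tilde z,\mathcal Y_i)-E\eta_i(\tilde z,\mathcal Y_i)\},\tag{4.4}$$
where $\eta_i(\tilde z,*)=0$, and $\eta_i$ and its $\tilde z$-derivatives are $O_*(n^{-1})$.

**Proposition 1.** *For each scheme there are such functions $r_h$ for which, with $\eta=0$ and w.o.p., both $P^*\{a'\beta^*<\theta\}$ and $P^*\{a'\beta^*\le\theta\}$ equal $\frac12\{1+T(\tilde Z,\mathcal Y)\}+O_*(n^{-1})$.*

**Ingredient 4: moments.** Although $\hat\beta$ is a rough function of the data, $T$ has small differences of every order. Its moments can be computed from the finite-sample density of Koenker and Bassett and the Cauchy–Binet formula, the combination used by Portnoy (2012).

**Proposition 2.** *For nonrandom $\tilde z$ with $\|\tilde z\|\le3\ell$,*
$$ET=\Psi(z_0)+\tfrac\delta2\Psi''(z_0)+n^{-1/2}\{E_1(z)+E_2(\tilde z)\}+O_*(n^{-1}),\tag{4.5}$$
$$\operatorname{Var}T=\Psi'(z_0)^2\{\delta-m_n/2+n^{-1/2}c_n'\dot z\}+O_*(n^{-1}).\tag{4.6}$$
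*Here $E_1$ is even in $z_0$, $E_2$ is even in $\tilde z$, both are $O_*(1)$ together with their derivatives, and $c_n$ is bounded. Moreover, $E(T-ET)^3=O_*(n^{-1})$, and $\|T-ET\|_k=O_*(n^{-1/4})$ for each fixed $k$.*

**Ingredient 5: smoothness.** The positions of the near observations smooth the law of $T$. They take the place of Cramér's condition.

**Proposition 3.** *Let $\kappa$ be smooth with compact support in $(-1,1)$, and let $\varepsilon>0$ be small. With $T=T(\tilde Z,\mathcal Y)$, the quantity $E\,\kappa(T)e^{\iota tT}$ is negligible, uniformly for $n^\varepsilon\le|t|\le n^{1-\varepsilon}$.*

**Ingredient 6: symmetry.** For a two-sided interval, the terms $E_1$, $E_2$ and $c_n$ integrate to zero. These are the only terms that depend on the resampling scheme or on the variation of the densities near the quantile.

We use two inequalities of Esseen [see Petrov (1975)]. For a random variable $V$,
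$$\sup_xP\{|V-x|\le r\}\le Cr\int_{|t|\le1/r}|Ee^{\iota tV}|\,dt.\tag{4.7}$$
For a finite measure $\mu$, and a signed measure $\mu_1$ of the same total mass with density bounded by $D$,
$$\sup_x|(\mu-\mu_1)(-\infty,x]|\le C\int_{|t|\le U}\frac{|\hat\mu(t)-\hat\mu_1(t)|}{|t|}\,dt+\frac{CD}U.\tag{4.8}$$

## 5. Proof of Proposition 1

*Localization.* By Bernstein's inequality, w.o.p. $N\le2n\delta$, $\|\tilde Z\|\le\ell$ and
$$\sup_{\|y\|\le2R}\Big\|\sum\tilde v_i\psi_i(y)-\tilde Z-My\Big\|=O_*(n^{-1/4}).\tag{5.1}$$
For (5.1), apply the inequality on a grid of mesh $n^{-1/2}$, and note that w.o.p. each cell meets only $O_*(1)$ hyperplanes. Treating near and far terms separately also gives $\sum v_i^{\otimes3}\psi_i(y)=O_*(n^{-1})$ on the ball. Fix data with these properties.

The resampled objective has the subgradient $\sqrt nB^{-1}S^*(y)$ at $b(y)$. Here $S^*(y)=\sum\xi_iv_i\psi_i(y)$ for (W) and (P), and $S^*(y)=\sum v_i(\psi_i(y)-\chi_i^*)$ for (G). The vector $(\psi_i(y))_i$ takes $O(n^p)$ values. Bernstein's inequality and (5.1) therefore give $S^*(y)=y+O(\ell)$ throughout the ball, w.o.p. under $P^*$.

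Since $B^{-1}=GA$, on the sphere $\|y\|=R$ we have
$$(b(y)-\beta)'\sqrt nB^{-1}S^*(y)=y'A'GA\,S^*(y)>0 .$$
By convexity, all minimizers lie in $\|y\|<R$. The same argument applies to $\hat\beta=b(\hat y)$, and the gradient condition with (5.1) gives
$$\hat y=-Z+O_*(n^{-1/4}).\tag{5.2}$$

*The gradient condition.* Fix $h$ with $\|y_h\|\le2R$. Write $\psi_i=\psi_i(y_h)$ and $\tilde S_h=\sum_{i\notin h}\tilde v_i\psi_i$. For (W) and (P), let $W=\sum_{i\notin h}\xi_iv_i\psi_i$. For (G), let $W=S_h-\sum v_i\chi_i^*$ and $\xi_i=1$. Put
$$\Pi=\Big\{-\sum_{i\in h}\xi_it_iv_i:\ -\tau\le t_i\le1-\tau\Big\}.$$
Let $\mathcal E_h$ be the event that $W\in\Pi$ and $\xi_i>0$ for all $i\in h$. Define $\mathcal E_h^\circ$ in the same way with the interior of $\Pi$. On $\mathcal E_h^\circ$, the vertex $y_h$ is the unique minimizer. Every extreme point of the set of minimizers is a vertex $y_h$ for which $\mathcal E_h$ occurs.

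**Lemma 1.** *W.o.p. for the data, both $P^*(\mathcal E_h)$ and $P^*(\mathcal E_h^\circ)$ equal $|\det v_h|\,\varphi_h(\tilde S_h)+O_*(n^{-p/2-1})$, uniformly in $h$.*

*Proof.* Condition on $(\xi_i)_{i\in h}$. We may assume these weights lie in $(0,\ell^2]$. Then $W$ is a sum of independent vectors. By (4.2), it has

- mean $S_h+O_*(n^{-1})$;
- covariance $I+n^{-1/2}\Lambda(\tilde S_h)+O_*(n^{-1})$, where $\Lambda$ is a nonrandom linear map;
- third cumulants equal to $n^{-1/2}$ times bounded nonrandom constants, up to $O_*(n^{-1})$.

Let $W^x$ and $\Pi^x$ be the images of $W$ and $\Pi$ under $\sqrt nB^{-1}$. We claim that
$$|E^*e^{\iota u'W^x}|\le\exp\big(-cn\min\{1,d(u)^2\}\big),\qquad\|u\|\le n^{p+2},\tag{5.3}$$
where for (W) we read $\|u\|$ in place of $d(u)$.

For (W), this follows from $|Ee^{\iota t\xi}|\le\exp(-c\min\{1,t^2\})$ and Condition X2. For (G), it follows from Condition X1 and
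$$|1-\tau+\tau e^{\iota t}|\le1-c\sin^2(t/2).$$
For (P), we must bound the modulus of the average of $e^{\iota u'x_i\psi_i}$ over $i\notin h$. This modulus has period $2\pi e_1$. For small $d(u)$ it is at most $1-cd(u)^2$, because the covariance is nonsingular. For the remaining $u$, replace $\psi_i$ by $\psi_i(0)$, which changes at most $N$ terms. The expectation of the resulting average has modulus at most $1-c$, by the last display and X1. Hoeffding's inequality on a grid of polynomial size shows that w.o.p. the average is uniformly within $o(1)$ of its expectation. This proves (5.3).

Now add to $W^x$ an independent vector $n^{-p-2}V_0$, where $V_0$ has a Schwartz density whose Fourier transform is supported in the unit ball. Apart from a negligible term, this changes the probability of $\Pi^x$, or of its interior, by at most the probability that $W^x$ is within $n^{-p-1}$ of the hyperplane of a facet. The unit normal $\nu$ of a facet is orthogonal to some $x_i$, whose first coordinate is 1. Hence $d(t\nu)\ge c|t|$. By (4.7) and (5.3), the change is $O(n^{-p-1})$.

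Apply Fourier inversion to the smoothed vector. By (5.3), the region $d(u)>\ell/\sqrt n$ contributes a negligible amount. For (P) and (G), we must also consider the balls of radius $\ell/\sqrt n$ about $2\pi ke_1$, $k\ne0$. The weights are then integers, so on such a ball the Fourier transform of the indicator of $\Pi^x$ has modulus at most
$$C\prod_{i\in h}\frac{|\sin(\xi_ix_i'u/2)|}{|x_i'u|}=O_*(n^{-p/2})\,|k|^{-p}.$$
These balls contribute $O_*(n^{-p})$ in total, which suffices because $p\ge2$.

On the ball about the origin, expand the logarithm of the characteristic function to third order. The result is the integral over $\Pi$ of the one-term Edgeworth density, with error $O_*(n^{-p/2-1})$. Points $s\in\Pi$ are $O_*(n^{-1/2})$, and there this density is
$$\phi(S_h)\{1+s'S_h+n^{-1/2}Q(\tilde S_h)\}+O_*(n^{-1}).$$
The polynomial $Q$ is odd. Indeed, the covariance contributes a linear function of $\tilde S_h$ times an even polynomial, and the third cumulants contribute Hermite polynomials of degree three.

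Finally, average over the weights in $h$. The volume of $\Pi$ is $|\det v_h|\prod_h\xi_i$, and $E^*\prod_h\xi_i=1+O(n^{-1})$. The term $s'S_h$ gives $n^{-1/2}c_h'S_h$, with $c_h$ bounded and nonrandom. Since $\|\tilde S_h\|\le CR$, we may take
$$r_h(\tilde s)=\phi(s)\{c_h's+Q(\tilde s)\}\,\zeta(\tilde s/\ell^3).\qquad\square$$

Up to negligible terms, both probabilities in Proposition 1 lie between the sums of $\zeta(y_h/R)P^*(\mathcal E_h^\circ)$ and of $\zeta(y_h/R)P^*(\mathcal E_h)$ over the vertices with $y_{h,0}<0$. Their complements lie between the corresponding sums over $y_{h,0}>0$. There are $O_*(n^{p/2})$ vertices. Applying Lemma 1 and subtracting proves the proposition. $\square$

## 6. Proof of Proposition 2

*Differences.* Let $D_iT$ be $T$ minus its value when $\mathcal Y_i$ is replaced by $*$, with $\tilde z$ held fixed. It vanishes unless $i$ is near. For each fixed $k\ge0$ and distinct indices,
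$$|D_{i_1}\cdots D_{i_k}T|\le O_*(n^{-k/2})\,(1+N/\sqrt n)^p,\tag{6.1}$$
and the same bound holds for each $\tilde z$-derivative.

To see this, consider the sets $h$ containing exactly $j$ of the $k$ indices. There are $O(N^{p-j})$ of them, and each has $|\det v_h|\le Cn^{-p/2}$. Each of the other $k-j$ differences moves the argument of $\varphi_h$ by $O(n^{-1/2})$, and so gains that factor. The term $\eta$ clearly obeys (6.1).

The martingale differences of $T$, obtained by revealing the $\mathcal Y_i$ in order, are bounded by
$$O_*(n^{-1/2})\,\{I(i\in\mathcal N)+\delta\}\,(1+N/\sqrt n)^p.$$
All moments of $N/\sqrt n$ are $O_*(1)$. Burkholder's inequality therefore gives $\|T-ET\|_k=O_*(n^{-1/4})$.

Write $T-ET=T_1+T_2$, where $T_1$ is the linear term of the Hoeffding decomposition:
$$T_1=\sum(t_i-Et_i),\qquad t_i=E(D_iT\mid\mathcal Y_i).$$
Orthogonality of that decomposition [Efron and Stein (1981)] gives
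$$ET_2^2\le\sum_{i<j}E(D_iD_jT)^2=O_*(n^2\delta^2n^{-2})=O_*(n^{-1}).\tag{6.2}$$
Since $|t_i|\le O_*(n^{-1/2})I(i\in\mathcal N)$, we have $ET_1^3=O_*(n^{-1})$ and $\|T_1\|_4=O_*(n^{-1/4})$. With (6.2) and the Cauchy–Schwarz inequality, these give $E(T-ET)^3=O_*(n^{-1})$.

*The mean.* Let $\nabla\pi_h$ be the matrix with columns $\nabla\pi_i$, $i\in h$. On the ball, the vertex $y_h$ has density $|\det\nabla\pi_h(y)|$, and it is independent of the observations outside $h$. Put $J_h(y)=\det v_h\det\nabla\pi_h(y)$. This is nonnegative, because $\det B\det A>0$. Hence
$$ET=\int\omega(y)\sum_hJ_h(y)\,E\varphi_h\Big(\tilde z+\sum_{i\notin h}\tilde v_i\psi_i^N(y)\Big)dy,\tag{6.3}$$
where $h$ now runs over all $p$-subsets of $\{1,\dots,n\}$.

Let $\rho(y)=\sum v_i\pi_i(y)-y$. Both $\rho$ and $\nabla\rho$ are $O_*(n^{-1/2})$. By the Cauchy–Binet formula,
$$\sum_hJ_h=\det(I+\nabla\rho)=1+\operatorname{div}\rho+O_*(n^{-1}).$$

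The sum $\sum_{i\notin h}v_i\psi_i^N(y)$ has mean $y+\rho(y)+O_*(n^{-1})$. By (4.2), its covariance is $\delta I+n^{-1/2}C_n(y)+O_*(n^{-1})$, where $C_n$ is linear in $y$. Its third and fourth central moments are $O_*(n^{-1})$. The extended sum has mean $My+O_*(n^{-1/2})$ and covariance $O_*(n^{-1/2})$.

By Taylor's theorem, the sum over $h$ in (6.3) is therefore
$$\phi(z+y)+\tfrac\delta2\Delta\phi(z+y)+\operatorname{div}_y\{\phi(z+y)\rho(y)\}+n^{-1/2}U(\tilde z,y)+O_*(n^{-1}),$$
where $\Delta$ is the Laplacian and
$$U(\tilde z,y)=\tfrac12\operatorname{tr}\{C_n(y)\nabla^2\phi(z+y)\}+\sum_hJ_h(0)\,r_h(\tilde z+My).$$

Integrate against $\omega$. For $\|y\|\ge R$, the function $\phi(z+y)$ and its derivatives are negligible. So the first two terms give $\Psi(z_0)+\frac\delta2\Psi''(z_0)$. By the divergence theorem, the third gives
$$2\phi(z_0)\int\zeta((0,\dot y)/R)\,\phi(\dot z+\dot y)\,\rho_0(0,\dot y)\,d\dot y.$$
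This is even in $z_0$, and it defines $n^{-1/2}E_1$. Finally, $U(-\tilde z,-y)=-U(\tilde z,y)$ and $\omega$ is odd, so $E_2=\int\omega U\,dy$ is even. This proves (4.5).

*The variance.* Fix a near value of $Y_i$, and compute $t_i$ in the same way. The term $\eta$ contributes $O_*(n^{-1})$. The sets $h$ not containing $i$ contribute
$$\int\omega(y)\,\psi_i(y)\,v_i'\nabla\phi(z+y)\,dy+O_*(n^{-1}).$$

For sets containing $i$, the vertex lies on a fixed hyperplane. Its law is given by the same determinant, with $\nabla\pi_i\,dy$ replaced by the vector measure $\nabla\psi_i$ carried by that hyperplane. This measure has total variation $O_*(1)$ on the ball. By the Cauchy–Binet formula, the weights $J_h$ add up to
$$\nabla\psi_i'\operatorname{adj}\Big(\sum_{j\ne i}v_j\nabla\pi_j'\Big)v_i=\nabla\psi_i'\{v_i+O_*(n^{-1})\}.$$
These sets therefore contribute $\int\omega\,\phi(z+y)\,v_i'\nabla\psi_i+O_*(n^{-1})$.

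The two contributions together are the integral of $\omega$ against $\operatorname{div}\{\phi(z+y)\psi_i(y)v_i\}$. Consequently,
$$t_i=\Psi'(z_0)\,v_{i0}\,E_\gamma\psi_i^N(0,\gamma)+O_*(n^{-1})\,I(i\in\mathcal N),\tag{6.4}$$
where $\gamma\sim N(-\dot z,I_{p-1})$. Its negligible mass outside the ball is ignored.

For $y,y'$ in the ball, (4.2) and the identity $(\psi_i(y)-\psi_i(y'))^2=|\psi_i(y)-\psi_i(y')|$ give
$$E\psi_i^N(y)\psi_i^N(y')=\delta\tau(1-\tau)+\tfrac{1-2\tau}2\{\pi_i(y)+\pi_i(y')\}-\tfrac12|\pi_i(y)-\pi_i(y')|.$$
Average this over $y=(0,\gamma)$ and $y'=(0,\gamma')$, with $\gamma,\gamma'$ independent, and linearize $\pi_i$. The middle term becomes linear in $\dot z$.

The last $p-1$ columns of $A$ form a matrix $\dot A$ with $\dot A\dot A'=\Sigma-\Sigma aa'\Sigma/\sigma^2$. So the linearization of $\pi_i(y)-\pi_i(y')$ is $N(0,2f_i^2s_i^2)$, with mean absolute value $2f_is_i/\sqrt\pi$. By (4.1),
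$$\sum v_{i0}^2\,\frac{2f_is_i}{\sqrt\pi}=m_n.$$
Since $\sum(Et_i)^2=O_*(n^{-1})$, formulas (6.2) and (6.4) now give (4.6). $\square$

## 7. Proof of Proposition 3

We first need a bound on the effect of moving one response.

**Lemma 2.** *W.o.p. the following holds for every near $j$ and every $\tilde z$. Moving $Y_j$ by at most $1/n$ within its window changes $T$ by $O_*(n^{-1})$, apart from a null set of positions. The same holds after any other near observations are deleted.*

*Proof.* Cover the window of $Y_j$ by intervals $K$ of length $1/n$. Consider the slab $\{y:x_j'b(y)\in K\}$.

We show that it contains $O_*(n^{(p-1)/2})$ vertices $y_h$ with $j\notin h$. Write $x_j=\sum_{i\in h}c_ix_i$. The intercept forces $\sum c_i=1$, so $|c_i|\ge1/p$ for some $i\in h$. Moreover,
$$x_j'b(y_h)=\sum_{i\in h}c_iY_i.$$
Fix the other $p-1$ members of $h$ and their responses. The events that $i$ is near, has $|c_i|\ge1/p$ and puts the vertex in the slab are independent over $i$. Each has probability $O(1/n)$, so w.o.p. at most $\ell^2$ of them occur. A union bound, and summation over the at most $N^{p-1}$ near choices of the other members, give the count.

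Next consider the points where $p-1$ near hyperplanes, other than the $j$th, meet the plane $y_0=0$. Write $x_j=\sum c_ix_i+c_0a$. Again $\sum c_i=1$, and the same argument shows that the slab contains $O_*(n^{(p-2)/2})$ such points.

Now move $Y_j$ through $K$. The terms in the sum (4.3) change in three ways.

- The hyperplane passes a vertex. This changes at most $p+1$ terms, each by $O_*(n^{-(p+1)/2})$.
- A vertex on the hyperplane crosses $y_0=0$. This changes one term by $O_*(n^{-p/2})$.
- The factors $\zeta(y_h/R)$ with $j\in h$ vary. By Cramer's rule, $|\det v_h|$ times the displacement of $y_h$ is $O(n^{-(p+1)/2})$, and there are at most $N^{p-1}$ such terms.

Each kind of change totals $O_*(n^{-1})$, as does the change in $\eta$. Deleting observations only reduces the counts. $\square$

Proposition 2, Markov's inequality with a large $k$, and a grid argument using (6.1) show that, for each $\varepsilon'>0$, w.o.p.
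$$\sup_{\|\tilde z\|\le3\ell}|T(\tilde z,\mathcal Y)-\Psi(z_0)|\le n^{-1/4+\varepsilon'}.\tag{7.1}$$
The second derivatives of $T$ are $O_*(1)$ w.o.p. Hence
$$\nabla T=(\Psi'(z_0),0,\dots,0)+o(1)\qquad\text{uniformly for }\|\tilde z\|\le2\ell.\tag{7.2}$$
By (6.1), the relations $T=\Psi(z_0)+o(1)$ and (7.2) survive the deletion of $O(n^{1/8})$ near observations. Call $j$ *active* if $|v_{j0}|\ge c_1n^{-1/2}$. By (4.1), for small $c_1$ a fixed positive fraction of the indices are active.

We use a device from the Edgeworth theory of $U$-statistics [see Bickel, Götze and van Zwet (1986)]. Condition on everything except a block $J$ of conditionally independent variables, and write
$$T=T_0+\sum_{j\in J}\Delta_j+\mathrm{Rem}.$$
Here $T_0$ is fixed and $\Delta_j$ depends only on the $j$th variable. Suppose that w.o.p. $|T-T_0|+|t\,\mathrm{Rem}|\le n^{-c}$. Suppose also that Rem can be approximated, to any given power of $n^{-1}$, by a sum of polynomially many, polynomially bounded terms, each involving boundedly many variables.

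Expand $\kappa(T)$ about $T_0$, and $e^{\iota t\,\mathrm{Rem}}$ about $\mathrm{Rem}=0$, to high order. This expresses $\kappa(T)e^{\iota tT}$, to any given polynomial accuracy, as $\exp(\iota t\sum\Delta_j)$ times a sum of the same kind. That sum vanishes unless $T_0$ is in the support of $\kappa$, in which case $\Psi'(z_0)\ge c$. It is therefore enough to show, in this case, that $\prod_{j\in J}|Ee^{\iota t\Delta_j}|$ is negligible even after a bounded number of factors are omitted.

*Case 1: $n^\varepsilon\le|t|\le c_2\sqrt n$, with $c_2$ small.* Given $\mathcal Y$, take as the block the signs $\chi_j$ of $\lceil\ell^3n/t^2\rceil$ active far indices. Their contribution to $\tilde Z$ is $O_*(1/|t|)$ w.o.p. Expand $T$ about the remaining part of $\tilde Z$. Then $\Delta_j=\chi_j\nabla T'\tilde v_j$, and $t\,\mathrm{Rem}=O_*(1/|t|)$. Taylor polynomials provide the approximations to Rem.

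By (7.2), $|\nabla T'\tilde v_j|$ is of exact order $n^{-1/2}$. Thus $|Ee^{\iota t\Delta_j}|\le1-ct^2/n$, and the product is at most $e^{-c\ell^3}$.

*Case 2: $c_2\sqrt n\le|t|\le n^{1-\varepsilon}$.* Given $\mathcal N$, take as the block the responses of $\lceil n^{\varepsilon/4}\rceil$ active near indices. Let $T_0$ be the value of $T$ with the block deleted, and let $\Delta_j(Y_j)$ be the change on restoring $j$ alone.

Newton's expansion in the differences $D_j$, with (6.1), gives
$$t\,\mathrm{Rem}=O_*(|t|\,|J|^2/n)=O_*(n^{-\varepsilon/2}).$$
Truncating that expansion after order $k$ leaves an error $O_*((|J|/\sqrt n)^{k+1})$. This provides the approximations to Rem.

The properties (7.2) and Lemma 2, for the configuration with the block deleted, depend only on the conditioning variables and hold w.o.p. Near the two ends of its window, the $j$th hyperplane misses the ball. There $\psi_j$ is constant on the ball, equal to $1-\tau$ at one end and to $-\tau$ at the other. The values of $\Delta_j$ at the two ends therefore differ by $\nabla T'\tilde v_j+O_*(n^{-1})$, which is at least $cn^{-1/2}$ in absolute value.

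Divide the window into cells of length $1/n$. Each has conditional probability at least $c\,\ell^{-3}n^{-1/2}$. As $Y_j$ crosses the window, $t\Delta_j$ covers a range of length at least $c|t|/\sqrt n$, which is bounded below. By Lemma 2, it moves by at most $O_*(|t|/n)=o(1)$ over any two adjacent cells.

Hence, for every real $s$, there are at least $c\sqrt n\,\ell^{-C}$ cells on which $t\Delta_j$ stays a fixed distance from $s+2\pi\mathbb Z$. Taking $s$ to be the argument of $Ee^{\iota t\Delta_j}$ gives $|Ee^{\iota t\Delta_j}|\le1-c\,\ell^{-C-3}$. The product over $J$ is negligible. $\square$

## 8. Proofs of Theorems 1 and 2

**Proposition 4.** *For any $T=T(\tilde Z,\mathcal Y)$ of the form (4.3) and every $\varepsilon>0$,*
$$P\{|T|\le\Psi(x)\}=\Psi\big(x/\sqrt{1-m_n}\big)+O(n^{-1+\varepsilon}),$$
*uniformly for $x$ in compact subsets of $(0,\infty)$.*

*Proof.* It suffices to obtain the error $O(n^{-1+C\varepsilon})$, with $C$ independent of $\varepsilon$. We write $\approx$ for equality up to such an error.

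*Smoothing.* Choose an even $\kappa$ as in Proposition 3, with values in $[0,1]$ and equal to 1 on $[-\Psi(x),\Psi(x)]$. Let $k$ be an even Schwartz kernel whose Fourier transform is 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Put $k_n(s)=n^\varepsilon k(n^\varepsilon s)$.

Apply (4.8), with $U=n^{1-\varepsilon}$, to $\mu(ds)=\kappa(s)P\{T\in ds\}$ and $\mu_1=\mu*k_n$. The density of $\mu_1$ is $O(n^\varepsilon)$. By Proposition 3,
$$P\{|T|\le\Psi(x)\}\approx Eg(T),\qquad g=\kappa\cdot\big(I_{[-\Psi(x),\Psi(x)]}*k_n\big).\tag{8.1}$$
The function $g$ is even, and $g^{(j)}=O(n^{j\varepsilon})$.

*Decoupling.* The sum $\tilde Z$ depends on $\mathcal Y$ through the indicators $I(i\notin\mathcal N)$. Replace these, one at a time, by independent Bernoulli$(1-\delta)$ variables. Call the final sum $\tilde Z'$.

At the $i$th step, expand $g(T)$ to third order in the $i$th summand of $\tilde Z$. The remainder is $O(n^{-2+C\varepsilon})$, and the linear term has mean zero. For $j=2,3$, the two terms of order $j$ differ in mean by a constant times
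$$E\big[\{I(i\notin\mathcal N)-(1-\delta)\}\,(\tilde v_i'\nabla)^jg(T)\big],$$
where $T$ is evaluated without that summand. Here $g(T)$ may be replaced by $D_ig(T)$, since the part subtracted is independent of $\mathcal Y_i$. By (6.1), the expression is $O(\delta n^{-3/2+C\varepsilon})$. Summing over $i$ gives
$$Eg(T)\approx E\bar g(\tilde Z'),\qquad \bar g(\tilde z)=Eg(T(\tilde z,\mathcal Y)).$$

*Expansion.* Let $\Gamma=g\circ\Psi$, an even function. Since $\Psi''(s)=-s\Psi'(s)$, we have $g''(\Psi)\Psi'^2=\Gamma''+s\Gamma'$. Expand $g$ to third order about $\Psi(z_0)$ and use Proposition 2. For $\|\tilde z\|\le\ell$,
$$\bar g(\tilde z)\approx\Gamma(z_0)+\tfrac\delta2\Gamma''(z_0)-\tfrac{m_n}4\{\Gamma''(z_0)+z_0\Gamma'(z_0)\}+n^{-1/2}V(\tilde z),$$
where
$$V=g'(\Psi)(E_1+E_2)+\tfrac12g''(\Psi)\Psi'^2\,c_n'\dot z .$$

Replace $\tilde Z'$ by a centered normal vector with the same covariance. Its first $p$ coordinates are $N(0,(1-\delta)I)$. For the terms with coefficient $O_*(n^{-1/2})$, Lindeberg's method gives a total error $O(n^{-1+C\varepsilon})$. For $\Gamma$, the one-term Edgeworth expansion for smooth functions gives the same error, because its correction is a multiple of the normal expectation of the odd function $\Gamma'''$.

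The normal expectation of $V$ is zero. The term containing $E_1$ is a function of $z$ that is odd in $z_0$, and the other terms are odd in $\tilde z$.

Let $\mathcal Z$ be standard normal. Changing the variance from $1-\delta$ to 1 cancels the term $\frac\delta2\Gamma''$. Also $E\mathcal Z\Gamma'(\mathcal Z)=E\Gamma''(\mathcal Z)$. Therefore
$$Eg(T)\approx E\Gamma(\mathcal Z)-\tfrac{m_n}2E\Gamma''(\mathcal Z)\approx Eg\big(\Psi(\sqrt{1-m_n}\,\mathcal Z)\big).$$
The variable $\Psi(\sqrt{1-m_n}\,\mathcal Z)$ has a smooth density on the support of $\kappa$, so (8.1) holds for it as well. This proves the proposition. $\square$

**Proof of Theorem 1.** We have
$$ns_i^2=\min_t\,(x_i-ta)'\Sigma(x_i-ta).$$
The first coordinate of $x_i-ta$ is 1, so $ns_i^2$ is bounded away from zero and infinity. Hence $m_n$ has exact order $n^{-1/2}$.

By Proposition 1, w.o.p. the event $\{\theta\in I_n(q)\}$ lies between the events $\{|T|\le\Psi(q)\pm O_*(n^{-1})\}$. By Proposition 4, its probability is $\Psi(q/\sqrt{1-m_n})+O(n^{-1+\varepsilon})$. Expanding $\Psi$ gives the result. $\square$

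**Proof of Theorem 2.** Put
$$\tilde f_i(y)=b_n^{-1}k_0\big((Y_i-x_i'b(y))/b_n\big),\qquad \bar f_i(y)=E\tilde f_i(y),$$
so that $\hat f_i=\tilde f_i(\hat y)$. On the ball $\|y\|\le2R$, the function $\tilde f_i$ vanishes for far $i$. It is $O(\sqrt n)$, as are its derivatives, and $\bar f_i=f_i+O_*(n^{-1/2})$.

Let $c_i$ be bounded nonrandom weights. By Bernstein's inequality on a grid, $n^{-1}\sum c_i(\tilde f_i-\bar f_i)$ and its gradient are $O_*(n^{-1/4})$ on the ball, w.o.p. With (5.2), this gives
$$\frac1n\sum c_i(\hat f_i-f_i)=\frac1n\sum c_i(\tilde f_i-\bar f_i)(-Z)+O_*(n^{-1/2}).$$

Now $\sqrt n\,m_n=n^{-1}\sum f_i\,u_i(G)$, where the functions $u_i$ have uniformly bounded derivatives near $G$, because $ns_i^2$ is bounded below. Linearize in $G$ and in the $f_i$. The quadratic terms are $O_*(n^{-1/2})$. So, for suitable bounded $c_i$, w.o.p.
$$\hat m_n-m_n=n^{-3/2}\sum c_i(\tilde f_i-\bar f_i)(-Z)+O_*(n^{-1})=O_*(n^{-3/4}).\tag{8.2}$$

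Put $q_n=q/\sqrt{1+m_n}$. For a bounded nonrandom constant $\lambda_n$,
$$\frac{\Psi(q_n)}{\Psi(q/\sqrt{1+\hat m_n})}=1+\lambda_n(\hat m_n-m_n)+O_*(n^{-3/2}).$$
Let $T$ be as in Proposition 1. By (7.1) and (8.2), w.o.p. the coverage event lies between the events
$$\big\{|T+\lambda_n\Psi(Z_0)(\hat m_n-m_n)|\le\Psi(q_n)\pm n^{-1+\varepsilon}\big\}.$$
Up to $O_*(n^{-1})$, the added term is $\eta(\tilde Z,\mathcal Y)$ for the choice
$$\eta_i(\tilde z,\mathcal Y_i)=\lambda_nc_in^{-3/2}\,\Psi(z_0)\,\zeta(z/R)\,\tilde f_i(-z).$$
This choice satisfies the requirements following (4.4). By Proposition 4, the coverage probability is
$$\Psi\big(q/\sqrt{1-m_n^2}\big)+O(n^{-1+\varepsilon})=1-\alpha+O(n^{-1+\varepsilon}).\qquad\square$$

## Appendix: Proof of Theorem 3

We use an oscillation too rapid to survive normal smoothing, as in lower bounds for deconvolution [Carroll and Hall (1988)]. Let $\Delta_n$ be the supremum in the theorem.

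*The distributions.* Let $g$ be smooth with period 3, and equal to $j$ on $[j-\frac14,j+\frac14]$ for $j=-1,0,1$. Put
$$b=\frac1{3\sqrt{n\log n}},\qquad d_i=c_3b^2\,a'H^{-1}x_i,$$
where $c_3>0$ is small. The vector $d=(d_i)$ has $\|d\|^2$ of exact order $n^{-1}(\log n)^{-2}$.

Let $\epsilon_i$ be i.i.d. normal with variance one and $\tau$-quantile zero. For $\gamma\in\mathbb R$ and $j\in\{-1,0,1\}$, let $P_{\gamma,j}$ be the law of
$$Y_i=W_i-d_i\,g(W_i/b),\qquad W_i=\gamma+jd_i+\epsilon_i .$$
The map from $W_i$ to $Y_i$ does not depend on $(\gamma,j)$. Its derivative is $1+O(b)$, and its second derivative is at most 1 in absolute value when $c_3$ is small.

Let $\Lambda_j=b(j+3\mathbb Z)$. For $\gamma\in\Lambda_j$, the $\tau$-quantile of $Y_i$ is
$$\gamma+jd_i-d_i\,g(\gamma/b+jd_i/b)=\gamma .$$
So $P_{\gamma,j}$ satisfies Condition F with a constant $L_0(\tau)$, and has $\theta=0$. Writing $C_j(\gamma)=P_{\gamma,j}\{0\in J_n\}$, we obtain
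$$|C_j(\gamma)-(1-\alpha)|\le\Delta_n\qquad\text{for }\gamma\in\Lambda_j.\tag{A.1}$$

*Averaging.* The mean of the $W_i$ is sufficient for $\gamma$. Hence
$$C_j(\gamma)=\int r_j(s)\,\phi(s-\sqrt n\gamma)\,ds$$
for some $r_j$ with values in $[0,1]$. Let $\lambda=(\log n)^{-1/2}$, which is the spacing of $\sqrt n\Lambda_k$, and define
$$\mathrm{Av}_kC=\sum_{\gamma\in\Lambda_k}\lambda\,\phi(\sqrt n\gamma)\,C(\gamma).$$

The product $\phi(u)\phi(s-u)$ is the $N(0,2)$ density at $s$ times the $N(s/2,1/2)$ density at $u$. By Poisson summation, the Riemann sum of the latter density over any lattice of spacing $\lambda$ is $1+O(e^{-\pi^2/\lambda^2})=1+O(n^{-2})$. Thus $\mathrm{Av}_kC_j$ is the same for all $k$, up to $O(n^{-2})$. Likewise, the weights in $\mathrm{Av}_k$ sum to $1+O(n^{-2})$. With (A.1), this gives
$$|\mathrm{Av}_0(C_1+C_{-1}-2C_0)|\le C\Delta_n+O(n^{-2}).\tag{A.2}$$

*The second difference.* The likelihood ratio of $P_{\gamma,j}$ to $P_{\gamma,0}$ is $\exp(j\|d\|V-j^2\|d\|^2/2)$, where
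$$V=\sum d_i(\epsilon_i-E\epsilon_i)/\|d\|$$
is standard normal under $P_{\gamma,0}$. Therefore
$$(C_1+C_{-1}-2C_0)(\gamma)=\|d\|^2\,E_{\gamma,0}\big[I(0\in J_n)(V^2-1)\big]+O(\|d\|^4).$$

For $\gamma\in\Lambda_0$, all the $f_i$ equal $\phi(\Phi^{-1}(\tau))$, so $w_i$ is proportional to $d_i$. The pair $(Z_n^\circ,V)$ is then asymptotically normal, with squared correlation
$$\varrho^2=\frac{\phi(\Phi^{-1}(\tau))^2}{\tau(1-\tau)}>0.$$
By regularity, the expectation above converges, uniformly in $\gamma\in\Lambda_0$, to
$$\varrho^2\,E\big[I(|\mathcal Z|\le q)(\mathcal Z^2-1)\big]=-2\varrho^2q\phi(q).$$
Together with (A.2), this gives $\Delta_n\ge c\|d\|^2$ for large $n$, which proves the theorem. $\square$
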